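\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Liesl}{\mathfrak{sl}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\inn}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\pb}[1]{\{#1\}}
\newcommand{\pp}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Trace}{Trace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Transverse Poisson structures and Pfaffians]
  {A Pfaffian proof of the determinantal formula for transverse Poisson
  structures}
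\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D17, 17B08, 14J17}

\begin{abstract}
Damianou, Sabourin and Vanhaecke proved that the transverse Poisson structure
to a subregular nilpotent orbit of a complex semi-simple Lie algebra is a
constant multiple of the determinantal bracket of the Chevalley invariants. We
give a direct proof, in which one Pfaffian is evaluated first on a Cartan
subalgebra and then on the slice. It needs neither singularity theory nor a
codimension estimate, and it applies to every nilpotent orbit. We also deduce
their reduction to a bracket in three variables without using the theorem of
Brieskorn and Slodowy.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Weinstein's splitting theorem \cite{W}, a submanifold which meets a
symplectic leaf transversally, and has complementary dimension, carries a
Poisson structure near the point of intersection. This is the \emph{transverse
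Poisson structure} to the leaf. In a complex semi-simple Lie algebra $\g$ the
leaves are the adjoint orbits. Each complement $\n$ to the centralizer of a
nilpotent element $e$ gives such a submanifold, the affine slice
$N=e+\n^\perp$, and Dirac's formula expresses the bracket
$\pb{\cdot\,,\cdot}_N$ by rational functions.

\smallskip

Slices on which the bracket is polynomial were found by Damianou \cite{D} and
by Cushman and Roberts \cite{CR}. Sabourin \cite{Sa} showed that it is
polynomial whenever $\n$ is $\ad_h$-invariant, where $(h,e,f)$ is an
$\Liesl_2$-triple. For these slices Damianou, Sabourin and Vanhaecke \cite{DSV}
determined the bracket when $e$ is \emph{subregular}, that is, when
$\dim N=\ell+2$, with $\ell$ the rank of $\g$. Their main theorem
\cite[Thm 5.4]{DSV} states that
\begin{equation}\label{eq:main}
  \pb{F,G}_N=c\,
  \frac{dF\wedge dG\wedge d\chi_1\wedge\dots\wedge d\chi_\ell}
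       {dq_1\wedge\dots\wedge dq_{\ell+2}},\qquad c\in\C^*,
\end{equation}
where the $q_i$ are linear coordinates on $N$ and the $\chi_i$ are the
restrictions to $N$ of the basic invariant polynomials of $\g$.

\smallskip

The proof in \cite{DSV} shows first that the two brackets differ by a rational
factor. The poles of this factor are excluded by the theorem of Brieskorn
\cite{B} and Slodowy \cite{Sl} on the subregular singularity, and a count of
degrees shows that it is constant. A second route is due to Panyushev, Premet
and Yakimova \cite[Thm 1.2 and Section 2]{PPY}; see also \cite[Section 2]{Y}.
Using a theorem of Odesskii and Rubtsov \cite{OR}, they obtain an analogue of
(\ref{eq:main}) on the Slodowy slice of any nilpotent element. There too a
rational factor has to be removed, and this is done by knowing that certain
degeneracy loci in the slice have codimension at least two.

\smallskip

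In the proof given here the factor is computed, so that nothing has to be
estimated. Consider the skew form $\omega_y(u,v)=\inn y{[u,v]}$ on $\g$. Its
Pfaffians of order $\dim\g-\ell$ are the Jacobian minors of the basic
invariants, as one sees by taking $y$ in a Cartan subalgebra. For $y\in N$ the
same form is the direct sum of the transverse Poisson matrix and of the matrix
$C(y)$ of $\omega_y$ on $\n$. The factor is therefore a constant divided by
$\Pf C(y)$, and a contracting action of $\C^*$ shows that $\Pf C$ is constant.
The complete argument consists of Lemma \ref{lem:block}, Proposition
\ref{prp:pf}, Lemma \ref{lem:kostant} and Theorem \ref{thm:det}. From Lie
theory it takes only the root decomposition, the density of semi-simple
elements, the representations of $\Liesl_2$, and Chevalley's theorem together
with the sum of the degrees.

\smallskip

Most of the ingredients are old. The identity on $\g$ goes back to Kostant
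\cite{K}; we include a proof by the classical device of restriction to a Cartan
subalgebra. The $\C^*$-action is Slodowy's \cite{Sl}, the constancy of $\det C$
was observed in \cite[Thm 2.3]{Sa}, and Pfaffians are a known tool for Dirac
brackets (see \cite{NT}). What we contribute is the observation that these
facts combine to give (\ref{eq:main}) at once.

\smallskip

As an application we recover \cite[Thm 5.5]{DSV}: in the subregular case
$\ell-1$ of the $\chi_i$ belong to a global coordinate system on $N$, and the
remaining three coordinates $x,y,z$ satisfy
\begin{equation*}
  \pb{x,y}_N=c'\pp{\chi_\ell}z,\qquad
  \pb{y,z}_N=c'\pp{\chi_\ell}x,\qquad
  \pb{z,x}_N=c'\pp{\chi_\ell}y.
\end{equation*}
In \cite{DSV} the existence of these coordinates is taken from Brieskorn and
Slodowy. We derive it from (\ref{eq:main}) and an elementary inequality of
Chen, Chen and Chen \cite{CCC}, which we also prove. The Dynkin type of the
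singularity and the semi-universality of its deformation, which \cite{DSV}
quotes from \cite{B,Sl}, are neither used nor reproved here.

\smallskip

Section \ref{sec:dirac} fixes the notation and puts Dirac's formula in block
form. Section \ref{sec:quasi} shows that $\Pf C$ is constant, and Section
\ref{sec:example} works out an example. Formula (\ref{eq:main}) and the
reduction to three variables are proved in Section \ref{sec:det}.

\section{The transverse structure and Dirac's formula}\label{sec:dirac}

Let $\g$ be a complex semi-simple Lie algebra of rank $\ell$, with adjoint
group $\G$ and with $m$ positive roots, so that $\dim\g=\ell+2m$. Differentials
of functions on $\g$ are viewed as elements of $\g$ by means of the Killing
form $\inn\cdot\cdot$. For $y\in\g$ put
\begin{equation*}
  \omega_y(u,v):=\inn y{[u,v]}=\inn{[y,u]}v .
\end{equation*}
The kernel of $\omega_y$ is the centralizer $\g(y)$, and the Lie--Poisson
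bracket is $\pb{F,G}(y)=\omega_y(dF(y),dG(y))$.

Fix a nilpotent element $e$, a complement $\n$ to $\g(e)$ in $\g$, and bases
$Z_1,\dots,Z_k$ of $\g(e)$ and $X_1,\dots,X_{2r}$ of $\n$. The functions
$q_i(y):=\inn{y-e}{Z_i}$ are coordinates on the slice $N:=e+\n^\perp$. For
$y\in N$ define matrices $A(y)$, $B(y)$ and $C(y)$ by
\begin{equation*}
  A_{ij}=\omega_y(Z_i,Z_j),\qquad B_{ia}=\omega_y(Z_i,X_a),\qquad
  C_{ab}=\omega_y(X_a,X_b).
\end{equation*}
Since $\n$ is a complement to the kernel of $\omega_e$, the matrix $C(e)$ is
invertible. Where $C$ is invertible, the matrix
$\Lambda_N=(\pb{q_i,q_j}_N)$ of the transverse Poisson structure is given by
Dirac's formula
\begin{equation}\label{eq:dirac}
  \Lambda_N=A+BC^{-1}B^\top .
\end{equation}
As in \cite{DSV}, this formula is our starting point.

\begin{lemma}\label{lem:block}
Let $y\in N$ with $C(y)$ invertible. There are vectors
$\widetilde Z_i\in Z_i+\n$ such that
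\begin{equation*}
  \omega_y(\widetilde Z_i,\n)=0\qquad\hbox{and}\qquad
  \omega_y(\widetilde Z_i,\widetilde Z_j)=\pb{q_i,q_j}_N(y).
\end{equation*}
\end{lemma}

\begin{proof}
Take $\widetilde Z_i:=Z_i-\sum_a(BC^{-1})_{ia}X_a$. Then
$\omega_y(\widetilde Z_i,X_b)=B_{ib}-B_{ib}=0$, hence
$\omega_y(\widetilde Z_i,\widetilde Z_j)=\omega_y(\widetilde Z_i,Z_j)
=(A+BC^{-1}B^\top)_{ij}$.
\end{proof}

We use the standard properties of the Pfaffian of a skew-symmetric matrix $M$
of even size. Its square is $\det M$, it is multiplicative on block diagonal
matrices, and $\Pf(TMT^\top)=\det T\,\Pf M$. For a skew form $\omega$, the
expression $\Pf(\omega(u_i,u_j))$ is multilinear and alternating in the vectors
$u_i$. The empty matrix has Pfaffian $1$.

\section{Quasi-homogeneity and the Pfaffian of the constraints}
\label{sec:quasi}

Let $(h,e,f)$ be an $\Liesl_2$-triple, and let $\g_i$ be the eigenspace of
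$\ad_h$ for the eigenvalue $i$. \emph{From now on $\n$ is any
$\ad_h$-invariant complement to $\g(e)$}, and the bases consist of
eigenvectors, $Z_i\in\g_{n_i}$ and $X_a\in\g_{\nu_a}$. The $n_i$ are the
highest weights of the $\Liesl_2$-module $\g$, so that
\begin{equation}\label{eq:weights}
  n_i\geq0\qquad\hbox{and}\qquad\sum_{i=1}^k(n_i+1)=\dim\g .
\end{equation}
Slodowy's action $\rho_t$ of $t\in\C^*$ multiplies $\g_i$ by $t^{2-i}$.
Equivalently, $\rho_t=t^2\Ad_{\exp(-\tau h)}$, where $\exp\tau=t$. It fixes
$e$. Since $\g_i$ is orthogonal to $\g_j$ unless $i+j=0$, we have
\begin{equation}\label{eq:rho}
  \inn{\rho_ty}u=t^{i+2}\inn yu\qquad(y\in\g,\ u\in\g_i).
\end{equation}
Applied to $y-e$, with $u=X_a$ and with $u=Z_i$, this shows that $\rho_t$
preserves $N$ and that
\begin{equation*}
  q_i(\rho_ty)=t^{w_i}q_i(y),\qquad\hbox{where } w_i:=n_i+2>0 .
\end{equation*}
In particular $\rho_ty\to e$ as $t\to0$, for every $y\in N$. A polynomial $P$
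on $N$ is \emph{quasi-homogeneous of quasi-degree $\kappa$} if
$P\circ\rho_t=t^\kappa P$ for all $t$.

\begin{proposition}\label{prp:pf}
The function $\Pf C$ is a non-zero constant on $N$.
\end{proposition}

\begin{proof}
As $[X_a,X_b]\in\g_{\nu_a+\nu_b}$, formula (\ref{eq:rho}) gives
$C(\rho_ty)=TC(y)T$ with $T=\diag(t^{\nu_a+1})$. Hence
$\Pf C(\rho_ty)=\det T\,\Pf C(y)$. At the fixed point $y=e$, where
$\Pf C\neq0$, this says that $\det T=1$. So $\Pf C(\rho_ty)=\Pf C(y)$ for all
$y\in N$, and letting $t\to0$ gives $\Pf C(y)=\Pf C(e)$.
\end{proof}

It follows that (\ref{eq:dirac}) is defined on all of $N$ and is polynomial.
With $S=\diag(t^{n_i+1})$, the action $\rho_t$ turns $A$ into $SAS$ and $B$
into $SBT$, hence $\Lambda_N$ into $S\Lambda_NS$. Thus $\pb{q_i,q_j}_N$ has
quasi-degree $w_i+w_j-2$, which is \cite[Prop.\ 3.3]{DSV}.

\section{An example}\label{sec:example}

Let $\g=\Liesl_3$, with the Killing form rescaled to $\Trace(uv)$. The element
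$e=E_{13}$ is subregular, and $h=E_{11}-E_{33}$. We choose
\begin{align*}
  (Z_1,\dots,Z_4)&=\bigl(\tfrac16\diag(1,-2,1),\,E_{12},\,E_{23},\,E_{13}\bigr),\\
  (X_1,\dots,X_4)&=(h,\,E_{31},\,E_{21},\,E_{32}).
\end{align*}
The quasi-degrees are $2,3,3,4$. The only non-zero entries of $C$ above the
diagonal are $C_{12}=-2$ and $C_{34}=-1$, so $\Pf C=2$. A point of $N$ and the
Poisson matrix at this point are
\begin{gather*}
  y=\begin{pmatrix}q_1&0&1\\ q_2&-2q_1&0\\ q_4&q_3&q_1\end{pmatrix},\\
  \Lambda_N=\begin{pmatrix}
    0&q_2/2&-q_3/2&0\\
    -q_2/2&0&q_4-9q_1^2&3q_1q_2\\
    q_3/2&9q_1^2-q_4&0&-3q_1q_3\\
    0&-3q_1q_2&3q_1q_3&0
  \end{pmatrix}.
\end{gather*}
The invariants $\frac12\Trace y^2$ and $\det y$ restrict to
$\chi_1=q_4+3q_1^2$ and $\chi_2=q_2q_3+2q_1q_4-2q_1^3$, and (\ref{eq:main})
holds with $c=-1/2$.

\section{The determinantal formula and the subregular orbit}\label{sec:det}

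We first prove an identity on $\g$ and then evaluate it on the slice. The
element $e$ is assumed to be subregular only where this is stated.

\subsection{Invariant functions and Kostant's identity}

Let $\h$ be a Cartan subalgebra, with Weyl group $W$ and positive roots
$\alpha_1,\dots,\alpha_m$. By Chevalley's theorem, restriction is an
isomorphism $\C[\g]^\G\to\C[\h]^W$, and this algebra is generated by $\ell$
algebraically independent homogeneous polynomials $G_1,\dots,G_\ell$. Their
degrees $d_i$ satisfy
\begin{equation}\label{eq:degrees}
  \sum_{i=1}^\ell(d_i-1)=m ;
\end{equation}
see \cite[\S23.1]{H1} and \cite[\S\S3.5, 3.9]{H2}.

Let $J$ be the Jacobian determinant of $G_1|_\h,\dots,G_\ell|_\h$. It is
non-zero, by algebraic independence. It changes sign under each reflection in
$W$, so it is divisible by each $\alpha_j$. Since it has degree $m$, we get the
familiar factorization
\begin{equation}\label{eq:jacobian}
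  J\in\C^*\,\alpha_1\cdots\alpha_m .
\end{equation}

Let $\vol$ be a non-zero alternating form of top degree on $\g$.

\begin{lemma}[Kostant]\label{lem:kostant}
There is a constant $\gamma\in\C^*$ such that
\begin{equation*}
  \Pf\bigl(\omega_y(u_i,u_j)\bigr)_{1\leq i,j\leq2m}
  =\gamma\,\vol\bigl(u_1,\dots,u_{2m},dG_1(y),\dots,dG_\ell(y)\bigr)
\end{equation*}
for all $y,u_1,\dots,u_{2m}\in\g$.
\end{lemma}

\begin{proof}
Both sides are polynomial, and are unchanged when an element of $\G$ acts on
$y$ and on all the $u_i$. Since $\G\cdot\h$ is dense in $\g$, we may assume
that $y\in\h$. Then $dG_i(y)$ is fixed by $\exp\h$, so it lies in $\h$ and is
the differential of $G_i|_\h$ at $y$.

Both sides are multilinear and alternating in the $u_i$, and both vanish if
some $u_i$ lies in $\h$: on the left a row is zero, and on the right $\ell+1$
vectors lie in $\h$. It is therefore enough to take
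\begin{equation*}
  (u_1,\dots,u_{2m})=(E_{\alpha_1},E_{-\alpha_1},\dots,
  E_{\alpha_m},E_{-\alpha_m}),
\end{equation*}
where the $E_\alpha$ are root vectors with $\inn{E_\alpha}{E_{-\alpha}}=1$.
Since $\omega_y(E_\alpha,E_\beta)=\alpha(y)\inn{E_\alpha}{E_\beta}$, the
Pfaffian is $\alpha_1(y)\cdots\alpha_m(y)$. The volume is $J(y)$ times a
non-zero constant. The lemma now follows from (\ref{eq:jacobian}).
\end{proof}

\subsection{The determinantal formula}

Write $\chi_i:=G_i|_N$. For a function $F$ on $N$, let $\nabla F$ be the column
of its partial derivatives with respect to $q_1,\dots,q_k$.

\begin{thm}\label{thm:det}
Let $e$ be a nilpotent element of a complex semi-simple Lie algebra $\g$, let
$(h,e,f)$ be an $\Liesl_2$-triple, and let $N=e+\n^\perp$, where $\n$ is an
$\ad_h$-invariant complement to $\g(e)$. There is a constant $c\in\C^*$ such
that, for all functions $F_1,\dots,F_{k-\ell}$ on $N$,
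\begin{equation}\label{eq:general}
  \Pf\bigl(\pb{F_i,F_j}_N\bigr)
  =c\,\det(\nabla F_1,\dots,\nabla F_{k-\ell},
  \nabla\chi_1,\dots,\nabla\chi_\ell).
\end{equation}
In particular, if $e$ is subregular, so that $k=\ell+2$, then
\begin{equation}\label{eq:subregular}
  \pb{F,G}_N=c\,\det(\nabla F,\nabla G,\nabla\chi_1,\dots,\nabla\chi_\ell).
\end{equation}
\end{thm}

\begin{proof}
Normalize $\vol$ by $\vol(Z_1,\dots,Z_k,X_1,\dots,X_{2r})=1$. Fix $y\in N$,
and with the vectors $\widetilde Z_j$ of Lemma \ref{lem:block} put
$u_i:=\sum_j\pp{F_i}{q_j}(y)\,\widetilde Z_j$. We apply Lemma
\ref{lem:kostant} to the $k-\ell+2r=2m$ vectors
\begin{equation*}
  u_1,\dots,u_{k-\ell},X_1,\dots,X_{2r}.
\end{equation*}
By Lemma \ref{lem:block}, the matrix of $\omega_y$ on these vectors is block
diagonal, with blocks $(\pb{F_i,F_j}_N(y))$ and $C(y)$.

In the volume, the $X_a$ can be moved to the end without a change of sign,
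since their number is even. The other vectors then matter only modulo $\n$,
and modulo $\n$ we have
\begin{equation*}
  u_i\equiv\sum_j\pp{F_i}{q_j}(y)\,Z_j,\qquad
  dG_i(y)\equiv\sum_j\pp{\chi_i}{q_j}(y)\,Z_j .
\end{equation*}
The second congruence holds because its two sides define the same linear form
on $T_yN=\n^\perp$. So Lemma \ref{lem:kostant} reads, at the point $y$,
\begin{equation}\label{eq:factor}
  \Pf\bigl(\pb{F_i,F_j}_N\bigr)\,\Pf C
  =\gamma\,\det(\nabla F_1,\dots,\nabla F_{k-\ell},
  \nabla\chi_1,\dots,\nabla\chi_\ell).
\end{equation}
By Proposition \ref{prp:pf}, this is (\ref{eq:general}) with
$c=\gamma/\Pf C(e)$. For $k=\ell+2$ the Pfaffian in (\ref{eq:general}) is
$\pb{F_1,F_2}_N$.
\end{proof}

\begin{remark}
The invariance of $\n$ entered only through Proposition \ref{prp:pf}. For an
arbitrary complement, (\ref{eq:factor}) still holds wherever $C$ is invertible.
On any affine subregular slice the transverse structure is thus the
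determinantal bracket multiplied by $\gamma/\Pf C$.
\end{remark}

\subsection{Reduction to three variables}

In this paragraph $e$ is subregular. The nilpotent cone $\NN$ is the common
zero set of the $G_i$ (see \cite{K}), so $N\cap\NN$ is the common zero set of
the $\chi_i$. We need two lemmas.

\begin{lemma}\label{lem:isolated}
The differentials $d\chi_1,\dots,d\chi_\ell$ are linearly dependent at $e$,
and at no other point of $N\cap\NN$.
\end{lemma}

\begin{proof}
By (\ref{eq:subregular}), they are dependent at $y$ if and only if
$\Lambda_N(y)=0$. This is the case at $e$, where $A$ and $B$ vanish.

Conversely, let $y\in N\cap\NN$ with $\Lambda_N(y)=0$. The vectors
$\widetilde Z_i$ of Lemma \ref{lem:block} then lie in the kernel $\g(y)$ of
$\omega_y$, so that $[y,\g]=[y,\n]$. Let $v:=2y-[h,y]$ be the velocity of
$\rho_ty$ at $t=1$. It is tangent to $N$, so $v\in\n^\perp$. It also lies in
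$[y,\g]$, because $y\in[y,\g]$ by the Jacobson--Morozov theorem. Write
$v=[y,u]$ with $u\in\n$. Then $\omega_y(u,\n)=\inn v\n=0$, and the
invertibility of $C(y)$ gives $u=0$. Hence $w_iq_i(y)=\inn v{Z_i}=0$ for all
$i$, that is, $y=e$.
\end{proof}

The second lemma is a special case of \cite[Thm 1.3]{CCC}, and its proof is
adapted from that of \cite[Prop.\ 3.1]{CCC}.

\begin{lemma}\label{lem:weights}
Let $s\geq2$, and give the variables $x_1,\dots,x_{s+2}$ positive
quasi-degrees $a_1,\dots,a_{s+2}$. Let $P_1,\dots,P_s$ be quasi-homogeneous
polynomials of quasi-degrees $b_1,\dots,b_s$, without constant or linear
terms. If their differentials are independent at every common zero other than
the origin, then $\sum b_j\geq\sum a_i$.
\end{lemma}

\begin{proof}
Arrange both sequences in non-increasing order. It suffices to show that
$b_j\geq a_j+a_{j+2}$ for $j=1,\dots,s$, because for $s\geq2$ every $a_i$
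occurs in one of these inequalities.

Suppose that $b_j<a_j+a_{j+2}$, and let $L$ be the $j$-dimensional subspace
$x_{j+1}=\dots=x_{s+2}=0$. For $\mu\geq j$ and $i\leq j+2$, the polynomial
$\partial P_\mu/\partial x_i$ has no constant term and has quasi-degree
$b_\mu-a_i<a_j$. So it involves none of $x_1,\dots,x_j$, and it vanishes on
$L$. It follows that $P_j,\dots,P_s$ vanish on $L$. It also follows that their
$s-j+1$ differentials are dependent at each point of $L$, since they lie in
the span of the $s-j$ forms $dx_{j+3},\dots,dx_{s+2}$. The remaining $j-1$
polynomials vanish at the origin and $\dim L=j$, so they have another common
zero in $L$. This contradicts the hypothesis.
\end{proof}

\begin{thm}\label{thm:3x3}
Let $e$ be subregular. The $q_i$ and the $\chi_i$ can be renumbered so that
$\chi_1,\dots,\chi_{\ell-1},q_\ell,q_{\ell+1},q_{\ell+2}$ are global polynomial
coordinates on $N$. In these coordinates the Poisson matrix is
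\begin{equation*}
  \begin{pmatrix}0&0\\0&\Omega\end{pmatrix},\qquad
  \renewcommand{\arraystretch}{2}
  \Omega=c'\begin{pmatrix}
    0&\displaystyle\pp{\chi_\ell}{q_{\ell+2}}
     &-\displaystyle\pp{\chi_\ell}{q_{\ell+1}}\\
    -\displaystyle\pp{\chi_\ell}{q_{\ell+2}}&0
     &\displaystyle\pp{\chi_\ell}{q_\ell}\\
    \displaystyle\pp{\chi_\ell}{q_{\ell+1}}
     &-\displaystyle\pp{\chi_\ell}{q_\ell}&0
  \end{pmatrix},
\end{equation*}
with $c'\in\C^*$. The function $\chi_\ell$ is a Casimir. For
$\chi_1=\dots=\chi_{\ell-1}=0$ it becomes an equation of $N\cap\NN$ as a
surface in $\C^3$, and the origin is the only singular point of this surface.
\end{thm}

\begin{proof}
Since $G_i$ is invariant and homogeneous, $\chi_i$ is quasi-homogeneous of
quasi-degree $2d_i$. By (\ref{eq:weights}) and (\ref{eq:degrees}),
\begin{equation}\label{eq:count}
  \sum_{j=1}^{\ell+2}w_j=\dim\g+\ell+2=\sum_{i=1}^\ell2d_i+2 .
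\end{equation}

Let $p$ be the rank of $d\chi_1,\dots,d\chi_\ell$ at $e$. By Lemma
\ref{lem:isolated}, $s:=\ell-p\geq1$. Renumber so that the matrix
$\bigl(\pp{\chi_i}{q_j}(e)\bigr)_{i,j\leq p}$ is invertible. Its $(i,j)$ entry
is zero unless $2d_i=w_j$, so
\begin{equation}\label{eq:count2}
  \sum_{i=1}^p2d_i=\sum_{j=1}^pw_j .
\end{equation}
The $\ell+2$ functions $\chi_1,\dots,\chi_p,q_{p+1},\dots,q_{\ell+2}$ are
quasi-homogeneous, vanish at $e$, and have independent differentials there.
Each $q_j$ is therefore a linear combination of them, plus a polynomial in
those $q_i$ for which $w_i<w_j$. By induction on the quasi-degree they generate
$\C[N]$, so they are global coordinates.

Let $P_1,\dots,P_s$ be the restrictions of $\chi_{p+1},\dots,\chi_\ell$ to the
subspace $\chi_1=\dots=\chi_p=0$. They are quasi-homogeneous polynomials in the
$s+2$ variables $q_{p+1},\dots,q_{\ell+2}$. They vanish at the origin, and by
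the definition of $p$ they have no linear terms. By Lemma \ref{lem:isolated},
their differentials are independent at every other common zero. By
(\ref{eq:count}) and (\ref{eq:count2}), the sum of their quasi-degrees is two
less than that of the variables. Lemma \ref{lem:weights} now forces $s=1$. This
proves the assertion on coordinates, and also the last assertion, the equation
of the surface being $P_1=0$.

A polynomial change of coordinates with polynomial inverse has a constant
non-zero Jacobian determinant. So (\ref{eq:subregular}) holds in the new
coordinates, with another constant $c'\in\C^*$. In these coordinates
$\nabla\chi_1,\dots,\nabla\chi_{\ell-1}$ are the first $\ell-1$ standard basis
vectors, whence
\begin{equation*}
  \pb{F,G}_N=c'\det
  \frac{\partial(F,G,\chi_\ell)}{\partial(q_\ell,q_{\ell+1},q_{\ell+2})}.
\end{equation*}
This gives the Poisson matrix and shows that $\chi_\ell$ is a Casimir.
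\end{proof}

In the example of Section \ref{sec:example}, the new coordinates are
$\chi_1,q_1,q_2,q_3$. One finds $\chi_2=q_2q_3-8q_1^3+2\chi_1q_1$ and $c'=1/2$,
and $N\cap\NN$ is the surface $q_2q_3=8q_1^3$.

\end{document}
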